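\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\fet}{\mathrm{f\acute{e}t}}
\newcommand{\bt}{\mathrm{bt}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\MIC}{\mathbf{MIC}^{\mathrm{rs}}}
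\newcommand{\Hopf}{\mathbf{Hopf}}
\newcommand{\FC}{\mathbf{FC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A Short Proof of the Comparison Theorem]{A Short Proof of the Comparison Theorem for Cohomology via Fundamental Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Kweon built a cohomology theory for smooth varieties in characteristic $0$ out of the pro-algebraic fundamental groupoids of Zariski open subsets, and showed that it contains both \'etale and algebraic de Rham cohomology. We give a short proof of this theorem, with the same hypotheses and the same coefficients.

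    The main step is that an injective local system has no higher direct images along an elementary fibration over a $K(\pi,1)$ base. This is read off from three terms of a Leray spectral sequence, and one argument serves for singular, \'etale, and de Rham cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and a smooth $k$-variety $X$. Kweon \cite{Kweon} considers Zariski sheaves $\cM$ on $X$ whose value on an open subset $U$ is a module over a fundamental groupoid of $U$. Deriving the functor that takes $\cM$ to the invariants of $\cM(X)$ gives the four theories below. Our aim is a short proof that they agree with the classical ones.

\begin{center}
\medskip
\begin{tabular}{cccc}
\toprule
\textbf{Theory} & \textbf{Groupoid} & \textbf{Values} & \textbf{Classical Counterpart} \\
\midrule
$H^\bullet_\bt$ & $\Pi_1$ & abelian groups & singular ($k=\CC$) \\
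$H^\bullet_\fet$ & $\Pi_1^\et$ & abelian groups & \'etale \\
$H^\bullet_\alg$ & $\Pi_1^\alg$ & $k$-vector spaces & de Rham \\
$H^\bullet_\uni$ & $\Pi_1^\alg$ & commutative formal groups & \'etale and de Rham \\
\bottomrule
\end{tabular}
\medskip
\end{center}

A module $F$ over a fundamental groupoid of $X$ defines a sheaf $\delta_*F \colon U \mapsto F|_U$. In the next two statements, $L$ is a filtered colimit of locally constant sheaves of finite abelian groups on $X_\et$, and $N$ is a $\cD_X$-module that is a filtered union of regular singular connections.

\begin{theorem}[see Theorem~\ref{thm:comparison}]\label{thm:intro_three}
    For every $i \ge 0$, the natural maps
    \[ H^i_\fet(X, \delta_*L) \to H^i(X_\et, L) \quad\text{and}\quad H^i_\alg(X, \delta_*N) \to H^i_\dR(X, N) \]
    are bijective. If $k = \CC$ and $F$ is a locally constant abelian sheaf on $X^\an$, so is the natural map $H^i_\bt(X, \delta_*F) \to H^i(X^\an, F)$.
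\end{theorem}

The sheaves $\delta_*L$ and $\delta_*N$ combine into a sheaf $\Xi(\delta_*L, \delta_*N)$ with coefficients in formal groups. Write $\mathrm{D}$ and $\mathrm{V}$ for the discrete part and the vector space part of a commutative formal group. The main theorem of \cite{Kweon}, stated there in \S7.5 and for constant coefficients as Theorem~1.5, is the following.

\begin{theorem}[see Theorem~\ref{thm:unified}]\label{thm:intro_main}
    Put $\cM = \Xi(\delta_*L, \delta_*N)$. For every $i \ge 0$, the natural maps
    \[ \mathrm{D}(H^i_\uni(X, \cM)) \to H^i(X_\et, L) \quad\text{and}\quad \mathrm{V}(H^i_\uni(X, \cM)) \to H^i_\dR(X, N) \]
    are bijective.
\end{theorem}

As in \cite{Kweon}, we split $H^\bullet_\uni$ into two factors and reduce each to the $K(\pi,1)$ property of Artin neighborhoods. In \cite{Kweon}, the \'etale form of this property is quoted from \cite{Achinger}. The de Rham form is obtained over $\CC$ by combining topological asphericity, the algebraic goodness of the fundamental group \cite{KPT}, the Riemann--Hilbert correspondence, and the comparison of algebraic with analytic de Rham cohomology. It is then carried to $k$ by spreading out and specializing Yoneda extensions.

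We prove both forms at once. Let $f \colon U \to S$ be an elementary fibration, and let $J$ be an injective object among local systems on $U$. Then $f_*J$ is injective among local systems on $S$. As $A$ runs through generators of the latter category, consider the exact sequence
\[ \Ext^1(f^*A, J) \to \Hom(A, R^1f_*J) \to \Ext^2(A, f_*J). \]
The left term is zero because an extension of local systems is a local system. The right term is zero by induction on the dimension. Hence $R^1f_*J = 0$, and $J$ has the same cohomology as $f_*J$, which is acyclic.

The rest of the proof also becomes shorter. Injective hulls replace the transfinite plus construction, and no auxiliary site is introduced. Viewing formal groups as Hopf algebras removes the descent theorem for affine schemes with a groupoid action \cite[\S7.2]{Kweon}, and the trace form replaces the theory of finite connections used in \cite[\S7.5]{Kweon}.

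We use the definitions of \cite{Kweon} but none of its results. The geometric inputs are the existence of Artin neighborhoods and the classical theorems on direct images along an elementary fibration, including the regularity of the Gauss--Manin connection. They are stated in Section~\ref{sec:fibrations}, and they make no reference to the cohomology of fundamental groups. Beyond standard homological algebra, we also use Gabriel's localization theorem, Tannaka duality, and the structure of commutative affine group schemes over $k$.

Several of the ideas have a history. Induction along elementary fibrations is due to Artin \cite[Exp.~XI]{SGA4}, and it has group-theoretic versions in \cite[Ch.~I, \S2.6]{Serre} and \cite{KPT}. The closest precedent for our main step is Beilinson's \cite[Lemma~2.1.1]{Beilinson}, where classes are effaced through the Leray spectral sequence of a fibration in curves, at the cost of shrinking the variety; see also \cite[\S3]{Gallauer}. Esnault and Hai \cite[Proposition~2.2 and Theorem~4.2]{EsnaultHai} treat connections on affine curves, and they kill relative $H^1$ by a universal extension over a base of transcendence degree at most one. The vanishing of $R^1f_*J$ is the form these effacements take for injective objects. Our construction of sheafification adapts the treatment of left exact functors by Gabriel \cite{Gabriel} and Freyd \cite[Ch.~7]{Freyd}.

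Section~\ref{sec:notation} sets up a common notation for the three classical theories. Section~\ref{sec:sheaves} constructs the category of sheaves and reduces the comparison to a local statement. Section~\ref{sec:kpi1} proves that statement and Theorem~\ref{thm:intro_three}. Section~\ref{sec:unified} deduces Theorem~\ref{thm:intro_main}, and Section~\ref{sec:remarks} comments on other base schemes.

\section{Notation}\label{sec:notation}

All varieties are smooth over $k$ and need not be connected. Open subsets of a variety are Zariski open. We write $\MIC(U)$ for the category of vector bundles on $U$ with a regular singular integrable connection, and $\Pi_1^\alg(U)$ for its Tannaka groupoid, formed on each connected component. Representations of $\Pi_1^\alg(U)$ are the same as filtered unions of objects of $\MIC(U)$ \cite[1.12 and 3.9]{DeligneTannaka}.

We work in any one of three \emph{settings}, the first of which requires $k = \CC$. Each attaches to a variety $U$ two Grothendieck categories $\cT(U) \subseteq \cB(U)$, and a class of \emph{test objects} that generates $\cT(U)$.

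\begin{center}
\medskip\small
\begin{tabular}{llll}
\toprule
\textbf{Setting} & $\cB(U)$ & $\cT(U)$ & \textbf{Test Objects} \\
\midrule
Betti & abelian sheaves on $U^\an$ & $\Pi_1(U)$-modules & $\ZZ[E]$, $E$ a covering \\
\'etale & abelian sheaves on $U_\et$ & discrete $\Pi_1^\et(U)$-modules & $\ZZ[E]$, $E$ finite \'etale \\
de Rham & all left $\cD_U$-modules & $\Pi_1^\alg(U)$-representations & objects of $\MIC(U)$ \\
\bottomrule
\end{tabular}
\medskip
\end{center}

Here $\ZZ[E] = p_!\ZZ$, where $p$ is the projection of $E$ to $U^\an$ or $U$. The usual embedding $\cT(U) \to \cB(U)$ is fully faithful, exact, and compatible with colimits. It therefore has a right adjoint
\[ Q_U \colon \cB(U) \to \cT(U), \]
which is the identity on $\cT(U)$. For a smooth morphism $f \colon U \to S$, the pullback $f^* \colon \cB(S) \to \cB(U)$ is exact, maps $\cT(S)$ to $\cT(U)$, and preserves test objects.

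All $\Ext$ groups are computed in $\cB(U)$. Let $\one$ be $\ZZ$ in the first two settings and $\cO_U$ in the third. Then
\[ H^i(U, F) \coloneqq \Ext^i(\one, F) \]
is analytic, \'etale, or de Rham cohomology, the last by the Spencer resolution.

We call $F \in \cB(U)$ a \emph{local system} if it lies in $\cT(U)$ and, in the \'etale setting, is torsion. These are exactly the coefficients allowed in Theorem~\ref{thm:intro_three}. In the \'etale and de Rham settings, a local system is a filtered union of local systems \emph{of finite type}, meaning locally constant sheaves of finite groups or objects of $\MIC(U)$. In these two settings, cohomology and higher direct images commute with filtered colimits, because varieties are Noetherian.

An \emph{injective local system} is a local system that is injective in $\cT(U)$. It need not be injective in $\cB(U)$. Every local system has a resolution by injective local systems. Only the \'etale setting calls for a comment. There, a torsion module over a profinite group $\pi$ embeds as a group in a divisible torsion group $C$, and so as a module in the torsion injective module of continuous maps $\pi \to C$.

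\section{Sheaf Theory}\label{sec:sheaves}

In this section we fix a setting and a variety $X$. We show that sheaves with values in $\cT$ form a Grothendieck category, and then give a local criterion for their cohomology to be the classical one.

\subsection{Sheafification}

\begin{definition}[Kweon]\label{def:sheaf}
    A \emph{presheaf} $\cM$ consists of objects $\cM(U) \in \cT(U)$ for the open subsets $U \subseteq X$, and morphisms $\cM(U)|_V \to \cM(V)$ for $V \subseteq U$ that respect identities and composition. It is a \emph{sheaf} (resp.\ \emph{separated}) if, for all $U$ and all $A \in \cT(U)$, the ordinary presheaf
    \[ V \mapsto \Hom(A|_V, \cM(V)) \]
    on $U$ is a sheaf (resp.\ separated). We obtain categories $\Sh(X, \cT) \subseteq \PSh(X, \cT)$.
\end{definition}

This is the equalizer condition of \cite[Definition~1.1]{Kweon}, tested on morphisms from an arbitrary object $A$. We call a morphism $A \to \cM(U)$ a \emph{section} of $\cM$ over $U$.

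For $A \in \cT(U)$, let $A_U$ be the presheaf with value $A|_V$ on $V \subseteq U$ and value $0$ on all other open subsets. Then $\Hom(A_U, \cM) = \Hom(A, \cM(U))$. Kernels and colimits of presheaves are computed on each open subset, and the $A_U$ generate as $A$ runs through generators of the categories $\cT(U)$. Hence $\PSh(X, \cT)$ is a Grothendieck category, and in particular it has injective hulls.

Given an open cover $\cU$ of $U$, let $A_\cU \subseteq A_U$ have value $A|_V$ if $V$ lies in a member of $\cU$, and value $0$ otherwise. A morphism $A_\cU \to \cM$ is a compatible family of sections over the members of $\cU$. Thus $\cM$ is a sheaf if and only if all the maps
\begin{equation}\label{eq:sieve}
    \Hom(A_U, \cM) \to \Hom(A_\cU, \cM)
\end{equation}
are bijective. Call a presheaf \emph{negligible} if it vanishes on some basis of $X$. For example, $A_U/A_\cU$ and all its subquotients are negligible. A morphism from a negligible presheaf $\cN$ to a separated presheaf $\cM$ is zero, since each $\cN(U) \to \cM(U)$ is a section that vanishes locally.

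\begin{theorem}[Gabriel, {\cite[Ch.~III, \S\S1--4]{Gabriel}}]\label{thm:gabriel}
    Let $\cS$ be a Serre subcategory of a Grothendieck category, closed under direct sums. The objects $\cM$ with $\Hom(\cN, \cM) = 0$ for all $\cN \in \cS$, and such that every extension of an object of $\cS$ by $\cM$ splits, form a Grothendieck category. Its inclusion has an exact left adjoint with kernel $\cS$.
\end{theorem}

Such objects $\cM$ are called \emph{$\cS$-closed}.

\begin{proposition}\label{prop:sheafification}
    The category $\Sh(X, \cT)$ is a Grothendieck category. Its inclusion into $\PSh(X, \cT)$ has an exact left adjoint, which sends negligible presheaves to zero.
\end{proposition}
\begin{proof}
    Let $\cS$ consist of the presheaves that have no nonzero morphism to a separated injective presheaf. It is a Serre subcategory closed under direct sums, and it contains the negligible presheaves. By Theorem~\ref{thm:gabriel}, it is enough to identify sheaves with $\cS$-closed presheaves. If $\cM$ is $\cS$-closed, then \eqref{eq:sieve} is bijective because $A_U/A_\cU \in \cS$.

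    For the converse, note first that the injective hull $\cI$ of a separated presheaf $\cM$ is separated. Indeed, if a section $A \to \cI(U)$ vanishes on a cover, then the image of $A_U \to \cI$ is negligible. It therefore meets $\cM$ trivially, and so is zero. It follows that objects of $\cS$ have no nonzero morphism to any separated presheaf.

    Now let $\cM$ be a sheaf. We claim that $\cI/\cM$ is separated. Let $s \colon A \to (\cI/\cM)(U)$ vanish on a cover. After replacing $A$ by an object that surjects onto it, $s$ lifts to a section $t$ of $\cI$. The restrictions of $t$ to the cover are sections of $\cM$. They glue to a section of $\cM$, which equals $t$ because $\cI$ is separated. Hence $s = 0$, proving the claim. For $\cN \in \cS$, we now have $\Hom(\cN, \cM) = 0 = \Hom(\cN, \cI/\cM)$. As $\cI$ is injective, $\cM$ is $\cS$-closed.
\end{proof}

We may thus define $H^i_\cT(X, -)$ as the $i$-th right derived functor on $\Sh(X, \cT)$ of the invariants $\cM \mapsto \Hom(\one, \cM(X))$. In the three settings, this is $H^i_\bt$, $H^i_\fet$, and $H^i_\alg$.

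\subsection{A Criterion for Comparison}

For any $F \in \cB(X)$, set
\[ (\delta_*F)(U) \coloneqq Q_U(F|_U). \]
Its sections over $U$ are the morphisms $A \to F|_U$ in $\cB(U)$. Such morphisms glue, so $\delta_*F$ is a sheaf. Its invariants are $H^0(X, F)$, and $(\delta_*F)(U) = F|_U$ if $F$ is a local system. In the de Rham setting, this is the functor $\delta_*$ of \cite{Kweon}. In the other two, it is the functor written $\Phi \circ \delta_*$ there, since $\Hom(\ZZ[E], Q_U(F|_U)) = F(E)$.

\begin{lemma}\label{lem:injectives}
    The functor $\delta_* \colon \cB(X) \to \Sh(X, \cT)$ preserves injective objects.
\end{lemma}
\begin{proof}
    Let $Y$ run through the site underlying $\cB(X)$. For a sheaf $\cM$, let $\delta^*\cM \in \cB(X)$ be the ordinary sheafification of
    \[ Y \mapsto \varinjlim_U \Gamma(Y, \cM(U)), \]
    where $U$ runs through the Zariski open subsets containing the image of $Y$. Morphisms $\delta^*\cM \to F$ and morphisms $\cM \to \delta_*F$ both amount to compatible families $\cM(U) \to F|_U$. So $\delta^*$ is left adjoint to $\delta_*$. It preserves monomorphisms because evaluation, filtered colimits, and sheafification do.
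\end{proof}

The \emph{natural map} $H^i_\cT(X, \delta_*F) \to H^i(X, F)$ is the edge map of the resulting spectral sequence
\begin{equation}\label{eq:delta}
    H^p_\cT(X, R^q\delta_*F) \Rightarrow H^{p+q}(X, F).
\end{equation}

\begin{definition}\label{def:kpi1}
    A variety $U$ is a \emph{$K(\pi,1)$} for the given setting if $H^i(U, J) = 0$ for every injective local system $J$ on $U$ and every $i > 0$.
\end{definition}

\begin{lemma}\label{lem:ext}
    Let $A$ be a test object and $J$ an injective local system on $U$.
    \begin{enumerate}
        \item\label{item:all} If $U$ is a $K(\pi,1)$, then $\Ext^i(A, J) = 0$ for all $i > 0$.
        \item\label{item:one} For arbitrary $U$, we have $\Ext^1(A, J) = 0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The functor $A \otimes -$ is exact on $\cB(U)$ and preserves $\cT(U)$. Its right adjoint $\sHom(A, -)$ preserves local systems, and the higher derived functors of this adjoint vanish on them. In the \'etale and de Rham settings, this holds because $\sHom(A, -) = A^\vee \otimes -$. In the Betti setting, $\sHom(\ZZ[E], -) = p_*p^*$, and it holds because the preimage under $p$ of a ball is a disjoint union of balls. Therefore $\sHom(A, J)$ is an injective local system, and
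    \[ \Ext^i(A, J) \cong H^i(U, \sHom(A, J)). \]
    This proves (\ref{item:all}) and reduces (\ref{item:one}) to the case $A = \one$.

    A class in $\Ext^1(\one, J)$ comes from an extension $0 \to F \to F' \to \one \to 0$ with $F \subseteq J$, where $F = J$ in the Betti setting and $F$ is of finite type in the other two. We have $F' \in \cT(U)$. Indeed, in the Betti setting $F'$ is locally constant. In the \'etale setting it becomes constant on a finite \'etale cover that trivializes $F$ and the $F$-torsor of splittings. In the de Rham setting it is an extension of regular singular connections, hence regular singular. By injectivity, $F \to J$ extends to $F'$, so the class is zero.
\end{proof}

\begin{proposition}\label{prop:criterion}
    If $X$ has a basis of $K(\pi,1)$ open subsets, then $H^i_\cT(X, \delta_*F) \to H^i(X, F)$ is bijective for every local system $F$ and every $i \ge 0$.
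\end{proposition}
\begin{proof}
    Let $U$ belong to the basis, let $J$ be an injective local system on $U$, and choose an injective resolution $I^\bullet$ of $J$ in $\cB(U)$. For a test object $A$, the complex $\Hom(A, Q_UI^\bullet) = \Hom(A, I^\bullet)$ is exact in positive degrees by Lemma~\ref{lem:ext}(\ref{item:all}). Since test objects generate $\cT(U)$, so is $Q_UI^\bullet$. Thus $J$ is $Q_U$-acyclic. We may therefore compute $R^qQ_U(F|_U)$ from a resolution of $F|_U$ by injective local systems. As $Q_U$ leaves that resolution unchanged, $R^qQ_U(F|_U) = 0$ for $q > 0$.

    Restriction $\cB(X) \to \cB(U)$ is exact and preserves injectives. Hence, by Proposition~\ref{prop:sheafification}, $R^q\delta_*F$ is the sheafification of $U \mapsto R^qQ_U(F|_U)$. For $q > 0$ this presheaf is negligible, so $R^q\delta_*F = 0$. Now apply \eqref{eq:delta}.
\end{proof}

\section{Artin Neighborhoods}\label{sec:kpi1}

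This section supplies the basis required by Proposition~\ref{prop:criterion}. We recall the geometric inputs and then carry out the induction, in all three settings together.

\subsection{Elementary Fibrations}\label{sec:fibrations}

A morphism $f \colon U \to S$ is an \emph{elementary fibration} if $U = \overline{U} \setminus Z$, where $\overline{U} \to S$ is a smooth projective family of geometrically connected curves and the closed subscheme $Z$ is finite, \'etale, and surjective over $S$. Such a morphism is affine, since $Z$ is relatively ample. An \emph{Artin neighborhood} is a variety whose structure morphism is a composite of elementary fibrations.

\begin{theorem}[Artin, {\cite[Exp.~XI, Proposition~3.3]{SGA4}}]\label{thm:artin}
    The open subsets of a smooth variety over $k$ that are Artin neighborhoods form a basis of its topology.
\end{theorem}

We write $f_* \colon \cB(U) \to \cB(S)$ for the right adjoint of $f^*$. In the de Rham setting, $f_*F$ is the direct image of the sheaf of sections of $F$ that are horizontal along the fibers. By the relative Spencer resolution, $R^qf_*F$ is then the relative de Rham cohomology of $F$ with its Gauss--Manin connection; see \cite[\S\S2--3]{Katz} and \cite{CailottoFiorot}.

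\begin{theorem}[Classical]\label{thm:classical}
    Let $f \colon U \to S$ be an elementary fibration of smooth varieties.
    \begin{enumerate}
        \item\label{item:betti} If $k = \CC$, then $f^\an$ is a locally trivial fiber bundle.
        \item\label{item:etale} If $F$ is a locally constant \'etale sheaf of finite abelian groups, so is each $R^qf_*F$, and its formation commutes with base change.
        \item\label{item:derham} If $k = \CC$ and $F \in \MIC(U)$, then each $R^qf_*F$ lies in $\MIC(S)$.
    \end{enumerate}
\end{theorem}

Part (\ref{item:betti}) is Ehresmann's theorem for the pair $(\overline{U}, Z)$. Part (\ref{item:etale}) is \cite[Th.~finitude, Appendice, 1.3.3 and 2.4]{SGA4half}, tameness being automatic in characteristic $0$. Part (\ref{item:derham}) is the regularity theorem \cite[II.6.14 and II.7.9]{DeligneRS}.

\begin{corollary}\label{cor:direct}
    In each setting, if $F$ is a local system on $U$, then $f_*F$ and $R^1f_*F$ are local systems on $S$, and $R^qf_*F = 0$ for $q \ge 2$.
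\end{corollary}
\begin{proof}
    The Betti case follows from (\ref{item:betti}), as the fibers are homotopy equivalent to graphs. In the other cases we may assume that $F$ is of finite type. The \'etale case then follows from (\ref{item:etale}), as the geometric fibers are affine curves and have cohomological dimension at most one.

    In the de Rham case, $f$ is affine, so $R^qf_*F$ is the cohomology of the direct image of the two-term complex $F \to \Omega^1_{U/S} \otimes F$. It vanishes for $q \ge 2$ and commutes with extension of the base field. The pair $(f, F)$ is defined over a countable algebraically closed field, which embeds in $\CC$. Being a vector bundle with regular singular connection is unaffected by extension of the algebraically closed base field, so (\ref{item:derham}) applies.
\end{proof}

\subsection{Comparison Theorem}

\begin{proposition}\label{prop:key}
    Let $f \colon U \to S$ be an elementary fibration. If $S$ is a $K(\pi,1)$, so is $U$.
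\end{proposition}
\begin{proof}
    Let $J$ be an injective local system on $U$. By Corollary~\ref{cor:direct}, $f_*J$ is a local system. It is an injective local system, because $\Hom(-, f_*J) = \Hom(f^*(-), J)$ is exact on $\cT(S)$. For a test object $A$ on $S$, the exactness of $f^*$ gives a spectral sequence
    \begin{equation}\label{eq:leray}
        \Ext^p(A, R^qf_*J) \Rightarrow \Ext^{p+q}(f^*A, J),
    \end{equation}
    and hence an exact sequence
    \[ \Ext^1(f^*A, J) \to \Hom(A, R^1f_*J) \to \Ext^2(A, f_*J). \]
    The left term vanishes by Lemma~\ref{lem:ext}(\ref{item:one}) on $U$, and the right term by Lemma~\ref{lem:ext}(\ref{item:all}) on $S$. Since $R^1f_*J$ lies in $\cT(S)$, which is generated by test objects, $R^1f_*J = 0$. Thus $R^qf_*J = 0$ for all $q > 0$. Taking $A = \one$ in \eqref{eq:leray}, we get $H^i(U, J) \cong H^i(S, f_*J) = 0$ for $i > 0$.
\end{proof}

\begin{theorem}[Comparison Theorem]\label{thm:comparison}
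    In each of the three settings, let $F$ be a local system on a smooth variety $X$. Then the natural map $H^i_\cT(X, \delta_*F) \to H^i(X, F)$ is bijective for every $i \ge 0$.
\end{theorem}
\begin{proof}
    The point $\Spec k$ has no higher cohomology, so it is a $K(\pi,1)$. By Proposition~\ref{prop:key}, so is every Artin neighborhood. Apply Theorem~\ref{thm:artin} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Unified Theory}\label{sec:unified}

It remains to split the theory with formal group coefficients into its \'etale and de Rham parts. We write $\cT_\et$ and $\cT_\dR$ for $\cT$ in these two settings. All Hopf algebras are commutative and cocommutative.

\subsection{Formal Modules as Hopf Algebras}

In \cite[\S7.1]{Kweon}, the category of \emph{formal $\Pi_1^\alg(U)$-modules} is defined to be opposite to that of commutative affine group schemes over $U$ with an action of the opposite groupoid. Passing to coordinate algebras identifies it with
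\[ \Hopf(U) \coloneqq \{\text{Hopf algebras in the tensor category } \cT_\dR(U)\}. \]
In particular, $\Hopf(\Spec k)$ is the category $\FC$ of commutative formal groups, by Cartier duality. For $H \in \FC$, the discrete part $\mathrm{D}(H) = \Hom(k[\ZZ], H)$ is the group of group-like elements of $H$. The vector space part $\mathrm{V}(H) = \Hom(k[t], H)$ is the space of primitive elements.

\begin{theorem}[{\cite[Ch.~IV, \S\S1--3]{DemazureGabriel}}]\label{thm:structure}
    The functor $(\Gamma, P) \mapsto k[\Gamma] \otimes \Sym P$, from pairs consisting of an abelian group and a $k$-vector space to Hopf algebras over $k$, is an equivalence with inverse $(\mathrm{D}, \mathrm{V})$.
\end{theorem}

We need the same statement over $U$. For an affine group scheme $G$ over $k$, a \emph{finite $G$-set} means a finite constant $k$-scheme with an action of $G$.

\begin{lemma}\label{lem:covers}
    For a finite \'etale morphism $p \colon E \to U$, the sheaf $p_*\cO_E$ is canonically an algebra in $\MIC(U)$. If $U$ is connected and $G = \pi_1^\alg(U, x)$ with $x \in U(k)$, then $E \mapsto E_x$ is an equivalence from finite \'etale $U$-schemes to finite $G$-sets.
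\end{lemma}
\begin{proof}
    Derivations extend uniquely along \'etale morphisms. Hence $p_*\cO_E$ has exactly one connection compatible with its algebra structure, this connection is integrable, and all homomorphisms between such algebras are horizontal. To check regularity, restrict to a curve and complete at a point at infinity with parameter $t$. The algebra becomes a product of fields $k((t^{1/e}))$, and the lattices $k[[t^{1/e}]]$ are stable under $t\,d/dt$.

    Finite \'etale $U$-schemes are therefore anti-equivalent to commutative algebras $B$ in $\MIC(U)$ whose trace form $B \to B^\vee$ is an isomorphism. This condition is expressed in terms of the tensor structure alone. By Tannaka duality, such algebras correspond to finite \'etale $k$-algebras with an action of $G$, that is, to finite $G$-sets.
\end{proof}

Put $\cO_U[E] \coloneqq (p_*\cO_E)^\vee$. This is a coalgebra in $\MIC(U)$, covariant in $E$, and it turns products over $U$ into tensor products. An object $L \in \cT_\et(U)$ is an abelian group object among ind-finite \'etale $U$-schemes. Taking colimits, we obtain a Hopf algebra $\cO_U[L]$ with fibers $k[L_x]$. Define
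\begin{align*}
    \Xi_U \colon \cT_\et(U) \times \cT_\dR(U) &\to \Hopf(U), \\
    (L, N) &\mapsto \cO_U[L] \otimes \Sym N,
\end{align*}
with $N$ primitive. The spectrum of this algebra is $\sHom(L, \mathbb{G}_m) \times_U \sHom(N, \mathbb{G}_a)$, so $\Xi_U$ is the functor of the same name in \cite[\S\S7.4--7.5]{Kweon}. It commutes with pullback in $U$.

\begin{proposition}\label{prop:split}
    The functor $\Xi_U$ is an equivalence.
\end{proposition}
\begin{proof}
    We may assume that $U$ is connected. Choose $x \in U(k)$ and set $G = \pi_1^\alg(U, x)$. Taking fibers at $x$ identifies $\cT_\dR(U)$ with representations of $G$. By Lemma~\ref{lem:covers}, it identifies $\cT_\et(U)$ with abelian group objects among filtered unions of finite $G$-sets. The functor $\Xi_U$ becomes $(\Gamma, P) \mapsto k[\Gamma] \otimes \Sym P$. It is fully faithful by Theorem~\ref{thm:structure}, because a homomorphism of such Hopf algebras is equivariant exactly when its restrictions to $\Gamma$ and $P$ are.

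    Let $H$ be a Hopf algebra in representations of $G$, with comultiplication $\Delta$. Put $\Gamma = \mathrm{D}(H)$ and $P = \mathrm{V}(H)$. Then $P$ is the kernel of the equivariant map $h \mapsto \Delta h - h \otimes 1 - 1 \otimes h$, so it is a subrepresentation. Next, let $W \subseteq H$ be a finite-dimensional subrepresentation. The set $\Gamma \cap W$ is finite, since group-like elements are linearly independent. Choose a finite-dimensional subrepresentation $W' \supseteq W$ with $\Delta W \subseteq W' \otimes W'$, and let $G'$ be the image of $G$ in $\mathrm{GL}(W')$. The map $\Delta \colon W \to W' \otimes W'$ is $G'$-equivariant, so $G'(k)$ permutes $\Gamma \cap W$. The algebraic group $G'$ is reduced, as $k$ has characteristic $0$. Hence $\Gamma \cap W$ is stable under $G'$ as a subscheme of $W$, and is a finite $G$-set.

    These finite $G$-sets exhaust $\Gamma$. Since multiplication in $H$ is equivariant, so are the group law of $\Gamma$ and the isomorphism $k[\Gamma] \otimes \Sym P \to H$ of Theorem~\ref{thm:structure}. Thus $\Xi_U$ is essentially surjective.
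\end{proof}

\subsection{Proof of the Main Theorem}

Definition~\ref{def:sheaf} applies to $\Hopf$ in place of $\cT$. The invariants functor $\Hopf(X) \to \FC$ is by definition the right adjoint of pullback along $X \to \Spec k$, and $H^i_\uni(X, -)$ is the $i$-th right derived functor of the invariants of $\cM(X)$.

The equivalences $\Xi_U$ commute with restriction to open subsets, so they give an equivalence
\[ \Xi \colon \Sh(X, \cT_\et) \times \Sh(X, \cT_\dR) \xrightarrow{\sim} \Sh(X, \Hopf). \]
They also commute with pullback along $X \to \Spec k$. Hence the invariants functor on $\Hopf(X)$ exists and corresponds to the product of the invariants functors on $\cT_\et(X)$ and $\cT_\dR(X)$. Derived functors on a product of Grothendieck categories are computed in each factor. Therefore, for $\cM = \Xi(\cM_1, \cM_2)$,
\begin{equation}\label{eq:split}
    \mathrm{D}(H^i_\uni(X, \cM)) \cong H^i_\fet(X, \cM_1) \quad\text{and}\quad \mathrm{V}(H^i_\uni(X, \cM)) \cong H^i_\alg(X, \cM_2).
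\end{equation}

\begin{theorem}[Unified Comparison Theorem]\label{thm:unified}
    Suppose that $k$ is algebraically closed of characteristic $0$ and that $X$ is a smooth $k$-variety. Take a filtered colimit $L$ of locally constant sheaves of finite abelian groups on $X_\et$ and a filtered union $N$ of objects of $\MIC(X)$, and put $\cM = \Xi(\delta_*L, \delta_*N)$. For every $i \ge 0$, the natural maps
    \[ \mathrm{D}(H^i_\uni(X, \cM)) \to H^i(X_\et, L) \quad\text{and}\quad \mathrm{V}(H^i_\uni(X, \cM)) \to H^i_\dR(X, N) \]
    are bijective. In other words, $H^i_\uni(X, \cM)$ is the Cartier dual of
    \[ \Spec k[H^i(X_\et, L)] \times \Spec \Sym H^i_\dR(X, N). \]
\end{theorem}
\begin{proof}
    The natural maps are the isomorphisms \eqref{eq:split} followed by the edge maps of \eqref{eq:delta} for $L$ and $N$. These edge maps are bijective by Theorem~\ref{thm:comparison}. The last assertion follows from Theorem~\ref{thm:structure}.
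\end{proof}

\section{Further Remarks}\label{sec:remarks}

The comparison of $H^\bullet_\fet$ with \'etale cohomology is also proved in \cite[\S5.2]{Kweon} for two classes of schemes outside the scope of the main theorem: smooth varieties over a field of characteristic $0$ that need not be algebraically closed, and Noetherian $\mathbb{F}_p$-schemes. In the \'etale setting, Section~\ref{sec:sheaves} uses only that $X$ is Noetherian. Proposition~\ref{prop:criterion} therefore covers these cases once a basis of \'etale $K(\pi,1)$ open subsets is known. Kweon obtains such a basis from \cite{Achinger}, and we claim no simplification of that input. In characteristic $p$, our induction does not apply, because Theorem~\ref{thm:classical}(\ref{item:etale}) fails under wild ramification.

\end{document}
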